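\documentclass[a4paper,10pt]{article}
\usepackage{amsfonts, amsthm, amsmath, amssymb}

\newtheorem{Th}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}

\newcommand{\Lg}{{\mathcal L}g}
\newcommand{\Le}{{\mathcal L}e}

\title{On the equality of the Legendre and Lenstra constants:\\
a proof by descent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Nakada's theorem that the Legendre and Lenstra
constants of the Rosen continued fractions coincide. Each constant is the
height of the largest rectangle of full width standing on the base of a
certain closed planar set. The proof uses Birkhoff's theorem and a descent
of Euclidean type. It also gives the existence of both constants, and it
applies to the $\alpha$-continued fractions. \\
{\bf Subject Classification}: 11K50, 11J70, 37A44
\end{abstract}

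\section{Introduction}

Write $p_n/q_n$ for the convergents of the regular continued fraction of an
irrational number $x$, and put $\Theta_n=q_n^2|x-p_n/q_n|$. The number
$\frac12$ is a threshold in two classical results.

\medskip\noindent
{\bf Theorem} (Legendre) {\it Every reduced fraction $p/q$ with
$q^2|x-p/q|<\frac12$ is a convergent of $x$. No larger constant has this
property for all $x$.}

\medskip\noindent
{\bf Theorem} (Bosma, Jager and Wiedijk \cite{BJW}) {\it For almost every
$x$, the indices $n$ with $\Theta_n<t$ have a density $F(t)$. It equals
$t/\ln 2$ on $[0,\frac12]$ and $(1-t+\ln 2t)/\ln 2$ on $[\frac12,1]$.}

\medskip
For other continued fractions, the best constant in the first statement is
called the Legendre constant, and the point where $F$ ceases to be linear is
called the Lenstra constant. H.~Nakada \cite{Na2} proved that the two agree
for the Rosen continued fractions \cite{Ro} of every index $k\ge3$, and noted
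that his method applies to the $\alpha$-continued fractions of \cite{Na1}.
The case $\frac12\le\alpha\le1$ is due to C.~Kraaikamp \cite{Kr}. Analogues
were later proved for mediant Rosen maps \cite{KNS} and for a complex
continued fraction \cite{Na3}. In the Rosen case, with $\lambda=2\cos(\pi/k)$,
the common value is $\lambda/(\lambda+2)$ for even $k$ and $R/(R+1)$ for odd
$k$, where $R>0$ and $R^2+(2-\lambda)R=1$; see \cite{BKS,KNS}.

Nakada's proof counts all good approximations by means of the geodesic flow
on the Hecke surface and on its congruence covers. It compares them with the
convergents through the Shannon--McMillan--Breiman theorem, and it shows by a
distortion estimate that one missed approximation produces a positive
proportion of them. The existence of the Legendre constant is taken from
\cite{RS,Nt}.

The proof below needs none of these steps. We attach to the algorithm a
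closed planar set $\Omega$, whose shape is never computed, and show that
three conditions on $t>0$ are equivalent: Legendre's theorem holds with the
constant $t$; $\Omega$ contains the rectangle of height $t$; $F$ is linear up
to $t$. From the literature on Rosen fractions we take only the facts (H),
(P), (E) stated in \S2 and the finiteness of the expansion of $-\lambda/2$.

Several tools are borrowed. The definition of $\Omega$ as an orbit closure
follows Kraaikamp, Schmidt and Steiner \cite{KSS}. The coordinates, and the
deduction of invariance of area from surjectivity, are those of Arnoux and
Schmidt \cite{AS}. The passage from a planar system to $F$ is the method of
\cite{BJW}, and the Lenstra constant is read from the explicit planar domain
in \cite[\S7]{KNS}. What we add is a direct proof that the Legendre constant
can be read from $\Omega$ in the same way.

In \S2 we construct $\Omega$ and express $F$ as an area. In \S3 we prove the
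equality of the constants and then extend it to $\alpha$-continued fractions.
The counting theorem and the entropy formula of \cite{Na2} are neither used
nor reproved.

\section{Diophantine Approximation for Hecke Groups}

Fix $k\ge3$ and put $\lambda=2\cos(\pi/k)$. The Hecke group $G_k$ is generated
by the first two of the matrices
\[
\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad
\begin{pmatrix}1&\lambda\\0&1\end{pmatrix},\qquad
J=\begin{pmatrix}1&0\\0&-1\end{pmatrix},
\]
and all three generate $\Gamma=G_k\cup G_kJ$. Matrices are taken up to sign
and act as linear fractional maps. We always denote the bottom row of $g$ by
$(c,d)$. The Ford region of $G_k$ is
$\{|\mathrm{Re}\,z|\le\lambda/2,\ |z|\ge1\}$ (see \cite{He}), which gives the
following standard fact.
\begin{itemize}
\item[(H)] For $g\in\Gamma$, either $|c|\ge1$, or $c=0$ and
$g(z)=\pm z+j\lambda$ with $j\in{\bf Z}$.
\end{itemize}
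A {\it cusp} is a number $r=p/q$, where $(p,q)$ is the first column of an
element of $G_k$ (equivalently, of $\Gamma$) and $q>0$. By (H) we have
$q\ge1$. Applying (H) to $g^{-1}g'$, we see that $r$ determines $p$ and $q$,
and that
\begin{equation}\label{sep}
|pq'-p'q|\ge1\quad\text{for distinct cusps $p/q$ and $p'/q'$.}
\end{equation}
We put $\theta(x,r)=q^2|x-p/q|$.

Let $I=[\ell,\ell+\lambda)$ be an interval with $\rho:=\sup_{x\in I}|x|<1$.
The Rosen continued fractions are the case $\ell=-\lambda/2$. For
$x\in I\setminus\{0\}$, choose $a\in\lambda{\bf Z}$ so that $Tx=1/|x|-a$ lies
in $I$, and call
\[
A(x)=\begin{pmatrix}0&\operatorname{sgn}x\\1&a\end{pmatrix}\in\Gamma
\]
the {\it digit} of $x$. Only finitely many digits occur on a set bounded away
from $0$. We put $x_n=T^nx$ and
\[
M_n=A(x_0)\cdots A(x_{n-1})
=\begin{pmatrix}p_{n-1}&p_n\\q_{n-1}&q_n\end{pmatrix}\qquad(n\ge0),
\]
stopping if $x_n=0$. The numbers $p_n/q_n$, $n\ge0$, are the convergents of
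$x$. We assume two properties, both well known in the Rosen case
\cite{Ro,BKS} (for $k=3$ see also \cite{Na1}).
\begin{itemize}
\item[(P)] $q_n>0$ for $n\ge0$.
\item[(E)] $T$ is ergodic: a measurable $T$-invariant function is constant
Lebesgue almost everywhere.
\end{itemize}

Let $\beta_n=|x_0\cdots x_n|$ and $\beta_{-1}=1$. Since
$\binom x1=|x|A(x)\binom{Tx}1$, we have
\begin{equation}\label{vec}
\binom x1=\beta_{n-1}M_n\binom{x_n}1,\quad\text{hence}\quad
|q_nx-p_n|=\beta_n,\quad \beta_{n-1}(q_{n-1}x_n+q_n)=1 .
\end{equation}
The $\beta_n$ decrease, and either tend to $0$ or end with $0$. In particular
the cusps are dense in $I$, and so in ${\bf R}$. By (\ref{vec}), the numbers
$\Theta_n=\theta(x,p_n/q_n)=q_n\beta_n$ satisfy
\begin{equation}\label{rec}
\Theta_n=|x_n|(1-x_n\Theta_{n-1}),\qquad\Theta_{-1}=0 .
\end{equation}
With $K=1/(1-\rho)=1+K\rho$, induction gives
\begin{equation}\label{bd}
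0\le\Theta_n\le K|x_n| .
\end{equation}

Let $Y$ be the set of real numbers outside the countable orbits
$\Gamma(\infty)$ and $\Gamma(\ell)$, and let $X=I\cap Y$. Then $X$ is closed
in $Y$, $TX\subset X$, and the digit is locally constant on $X$. The group
$\Gamma$ acts on pairs of distinct points $x\in Y$,
$y\in{\bf R}\cup\{\infty\}$ by $(x,y)\mapsto(g(x),g(y))$. In the coordinates
$x$ and $s=1/(x-y)$, this is the action
\[
g\cdot(x,s)=\Bigl(g(x),\ \det g\,\bigl((cx+d)^2s-c(cx+d)\bigr)\Bigr)
\]
on $Y\times{\bf R}$. We call $s$ the {\it height} of $(x,s)$ and write $m$ for
area. The formula shows the following.
\begin{itemize}
\item[(a)] Each $g$ acts as a homeomorphism preserving $m$.
\item[(b)] If $c\ne0$, the height of $g\cdot(x,0)$ has absolute value
$|c|\,|cx+d|=\theta(x,g^{-1}(\infty))>0$.
\item[(c)] The elements with $c=0$ are the maps
$(x,s)\mapsto\pm(x,s)+(j\lambda,0)$. Any point of nonzero height is sent into
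$X\times(0,\infty)$ by one of them. Among them, only the identity sends a
point of $X\times(0,\infty)$ into $X\times[0,\infty)$.
\end{itemize}

Define a continuous map of $X\times{\bf R}$ to itself by
\[
\hat T(x,s)=A(x)^{-1}\cdot(x,s)=\bigl(Tx,\ |x|(1-xs)\bigr).
\]
By (\ref{rec}),
\begin{equation}\label{orb}
\hat T^n(x,0)=M_n^{-1}\cdot(x,0)=(x_n,\Theta_{n-1})
\qquad(x\in X,\ n\ge0).
\end{equation}
Let $\Omega$ be the closure in $Y\times{\bf R}$ of the set of all points
(\ref{orb}). Then $\Omega\subset X\times[0,K]$ and
$\hat T\Omega\subset\Omega$. Finally, put $R_t=X\times(0,t)$.

\begin{Th}\label{dist}
Suppose that $m(\Omega)>0$. Then for a.e.\ $x\in I$ and all $t>0$,
\[
F(t):=\lim_{N\to\infty}\frac1N\,\sharp\{1\le n\le N:\Theta_n(x)<t\}
=\frac{m(\Omega\cap R_t)}{m(\Omega)} .
\]
\end{Th}

The hypothesis will be verified in \S3. We need one lemma, which is also the
basis of the descent.

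\begin{lem}\label{back}
Each $(u,s)\in\Omega$ with $s>0$ has a $\hat T$-preimage in $\Omega$ whose
first coordinate has absolute value at least $s/K$.
\end{lem}

\begin{proof}
Since $s>0$, we have $(u,s)=\lim\hat Tz_i$ for points $z_i$ of the form
(\ref{orb}). By (\ref{bd}), their first coordinates have absolute value at
least $s/K-o(1)$. So along a subsequence they have the same digit $A$. Then
$z_i=A\cdot\hat Tz_i$ tends to $A\cdot(u,s)$, and this is the required point.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dist}]
Let $\Omega_A$ be the part of $\Omega$ where the first coordinate has digit
$A$. For a Borel set $B\subset\Omega$, (a) and Lemma \ref{back} give
\[
m(\Omega\cap\hat T^{-1}B)=\sum_A m(B\cap\hat T\Omega_A)\ge m(B).
\]
The same holds for $\Omega\setminus B$, and $m(\Omega)<\infty$. Hence equality
holds, and $\hat T$ preserves $m$ on $\Omega$.

Let $f$ be continuous on $[0,K]$ and put
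$f^*(x)=\limsup\frac1N\sum_{n=1}^Nf(\Theta_n(x))$. The heights of
$\hat T^n(x,s)$ and $\hat T^n(x,0)$ differ by at most $\rho^{2n}|s|$. So
$f^*(x)$ is the upper Birkhoff average of the function $(x,s)\mapsto f(s)$ at
every point of $\Omega$ above $x$. In particular $f^*\circ T=f^*$, and $f^*$
is a.e.\ constant by (E). By Birkhoff's theorem the constant is
$m(\Omega)^{-1}\int_\Omega f(s)\,dm$. Apply this to $\pm f$ for a countable
dense set of functions $f$. We find that, for a.e.\ $x$, the empirical
distribution of the $\Theta_n(x)$ converges weakly to the distribution of the
height on $\Omega$. The latter has no atoms, and the theorem follows.
\end{proof}

\section{Rosen Continued Fractions}

We now take $\ell=-\lambda/2$. A pair $(x,r)$, with $x\in I$ and $r$ a cusp,
is called {\it $t$-exceptional} if $\theta(x,r)<t$ and $r$ is not a convergent
of $x$. The Legendre constant $\Lg_k$ is the largest $t$ for which there is no
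$t$-exceptional pair. The Lenstra constant $\Le_k$ is the largest $t$ for
which there is a constant $C$ such that, for a.e.\ $x$, the limit $F(\tau)$
exists and equals $C\tau$ for $0<\tau\le t$.

\begin{Th}[Nakada]\label{main}
For every $k\ge3$, both constants exist and are positive, and $\Lg_k=\Le_k$.
\end{Th}

The definition of $\Lg_k$ involves every $x\in I$. We first check that the
countable set $I\setminus X$ may be ignored, and that $\Lg_k>0$.

\begin{lem}\label{gen}
If there is a $t$-exceptional pair, then there is one with $x\in X$.
\end{lem}

\begin{proof}
Let $(x,p/q)$ be $t$-exceptional. Then $x\ne p/q$, since otherwise
(\ref{sep}) would give $\beta_n\ge1/q$ for all $n$. So there is a least
$N\ge0$ with $\beta_N<|qx-p|$.

A point $x'$ near $x$ has the same first $N$ digits as $x$ provided that
$M_j^{-1}(x')\in I$ for $0\le j\le N$. The $j$-th condition is automatic if
$x_j\ne\ell$, and it restricts $x'$ to one side of $x$ if $x_j=\ell$. The
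latter happens for at most one $j$, because the orbit of $-\lambda/2$ ends at
$0$ (see \cite{BKS}). Thus the first $N$ digits are constant on a one-sided
neighbourhood of $x$.

Choose $x'\in X$ in this neighbourhood, so close to $x$ that
$\theta(x',p/q)<t$ and $|q_Nx'-p_N|<|qx'-p|$. The convergents of $x'$ of index
at most $N$ are convergents of $x$, and those of index $n>N$ satisfy
$\beta_n(x')<|qx'-p|$. Hence none of them is $p/q$.
\end{proof}

\begin{lem}\label{pos}
We have $\Lg_k\ge1/(4K)$.
\end{lem}

\begin{proof}
This is the usual best approximation argument. Let $x\in X$, and suppose that
the cusp $p/q$ is not a convergent of $x$. Take the least $n\ge0$ with
$\beta_n<1/(2q)$. By (\ref{bd}), $q_n\le K/\beta_{n-1}\le2Kq$. So (\ref{sep})
gives
\[
1\le|pq_n-p_nq|\le q_n|qx-p|+q\beta_n<2K\,\theta(x,p/q)+\tfrac12 .
\]
Thus $\theta(x,p/q)>1/(4K)$, and Lemma \ref{gen} completes the proof.
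\end{proof}

Theorem \ref{main} now reduces to two inequalities.

\begin{prop}\label{one}
We have $m(\Omega)>0$ and $F(\tau)=\lambda\tau/m(\Omega)$ for
$0<\tau\le\Lg_k$. In particular $\Le_k$ exists, and $\Lg_k\le\Le_k$.
\end{prop}

\begin{proof}
Put $t=\Lg_k>0$. By Theorem \ref{dist}, it is enough to show that
$R_t\subset\Omega$. Since $\Omega$ is closed and the cusps are dense, we need
only consider points $(u,s)\in R_t$ with $s=1/(u-v)$ for a cusp $v$.

Choose $g\in\Gamma$ with $g(\infty)=v$. After multiplying $g$ on the right by
a translation, we have $x:=g^{-1}(u)\in X$. Then $g\cdot(x,0)=(u,s)$, so
$\theta(x,g^{-1}(\infty))=s<t$ by (b). Hence $g^{-1}(\infty)$ is a convergent
of $x$, that is, $g^{-1}(\infty)=M_n(\infty)$ for some $n\ge1$. The element
$gM_n$ fixes $\infty$, and by (\ref{orb}) it sends $(x_n,\Theta_{n-1})$ to
$(u,s)$. By (c) it is the identity. So $(u,s)=(x_n,\Theta_{n-1})\in\Omega$.
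\end{proof}

\begin{prop}\label{two}
We have $\Lg_k\ge\Le_k$.
\end{prop}

\begin{proof}
Put $t=\Le_k$. By Proposition \ref{one}, the slope of $F$ on $(0,t]$ is
$\lambda/m(\Omega)$. So Theorem \ref{dist} gives
$m(\Omega\cap R_t)=\lambda t=m(R_t)$. Since $\Omega$ is closed, it follows
that $R_t\subset\Omega$.

Let $x\in X$, and let $r$ be a cusp with $\theta(x,r)<t$. By Lemma \ref{gen},
it is enough to show that $r$ is a convergent of $x$. Call $g\in\Gamma$
{\it good} if $g\cdot(x,\sigma)\in\Omega$ for arbitrarily small $\sigma>0$, and
put $w(g)=|cx+d|$. By (b) and (c), there is $h\in\Gamma$ with $h(r)=\infty$
and $h\cdot(x,0)\in R_t$. This $h$ is good, because $R_t\subset\Omega$.

Suppose that $g$ is good and $c\ne0$. Then $g\cdot(x,0)$ lies in $\Omega$ and
has height $|c|\,w(g)>0$. So (H) gives
\begin{equation}\label{up}
w(g)\le K .
\end{equation}
Apply Lemma \ref{back} to the points $g\cdot(x,\sigma)\in\Omega$ with $\sigma$
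small. Their heights are bounded away from $0$, so their preimages have only
finitely many different digits. One digit $A$ therefore occurs for arbitrarily
small $\sigma$, and the corresponding preimages are $Ag\cdot(x,\sigma)$. Thus
$Ag$ is good, the point $x'=Ag(x)\in X$ has digit $A$, and $Tx'=g(x)$. If
$(1,a)$ is the bottom row of $A$, then
\begin{equation}\label{grow}
w(Ag)=|g(x)+a|\,w(g)=w(g)/|x'|\ge w(g)/\rho .
\end{equation}

Start from $h$ and repeat this step as long as $c\ne0$. By (\ref{up}) and
(\ref{grow}), the process stops, at a good element $A_1\cdots A_nh$ with $c=0$
and $n\ge1$. By (c), this element is the identity. By construction $A_1$ is
then the digit of $x$, $A_2$ is the digit of $Tx$, and so on. Hence
$h^{-1}=M_n$, and $r=M_n(\infty)=p_{n-1}/q_{n-1}$.
\end{proof}

This completes the proof of Theorem \ref{main}. The choice $\ell=-\lambda/2$
was used only to find the one-sided neighbourhood in Lemma \ref{gen}, and that
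argument works whenever $\ell$ is not periodic. A further observation removes
this restriction too.

\begin{Th}\label{all}
Theorem \ref{main} holds for every interval $I$ as in \S2 that satisfies
{\rm(P)} and {\rm(E)}.
\end{Th}

\begin{proof}
In the proof of Lemma \ref{gen}, choose the $t$-exceptional pair $(x,r)$,
$r=p/q$, with $N$ as small as possible. If $N=0$ there are no digits to
preserve, so let $N\ge1$. It suffices to show that $x_1,\dots,x_{N-1}$ are
negative. Indeed, a small move of $x$ towards $0$ then increases each of
$x_1,\dots,x_N$, and so keeps them in $I$.

Suppose that $x_i>0$ with $1\le i<N$. Write $\binom pq=M_i\binom PQ$ and
$D=|Qx_i-P|$. By (\ref{vec}), $\beta_{i-1}D=|qx-p|\le\beta_i$, so $D\le x_i$.
Since $r$ is not a convergent, $PQ\ne0$, and then $|Q|\ge1$ by (H). Opposite
signs of $P$ and $Q$ would give $D>x_i$. As $q=q_{i-1}P+q_iQ>0$, both are
positive. Using (\ref{vec}) again, we get
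\[
t>\theta(x,r)=\frac{q_{i-1}PD+q_iQD}{q_{i-1}x_i+q_i}
\ge\min\{QD,\ PD/x_i\}.
\]
The two numbers on the right are $\theta(x_j,M_j^{-1}(r))$ for $j=i$ and
$j=i+1$. Since $M_j$ sends convergents of $x_j$ to convergents of $x$, one of
these two pairs $(x_j,M_j^{-1}(r))$ is $t$-exceptional. Passing to it divides
$|qx-p|$ by $\beta_{j-1}$, while $\beta_n(x_j)=\beta_{n+j}/\beta_{j-1}$. So
$N$ is replaced by $N-j$, a contradiction.
\end{proof}

\noindent
{\bf Corollary} {\it For every $0<\alpha\le1$, the Legendre and Lenstra
constants of the $\alpha$-continued fractions exist and are equal.}

\begin{proof}
The case $\alpha=1$ is the classical one recalled in \S1. For $\alpha<1$, take
$k=3$ and $I=[\alpha-1,\alpha)$. We always have $a\ge1$. If $x<0$, then
$1/|x|\ge1/(1-\alpha)>1+\alpha$, so $a\ge2$. The recursion
$q_n=aq_{n-1}\pm q_{n-2}$ now gives $q_n\ge q_{n-1}$ by induction, which
proves (P). Property (E) holds because $T$ has an ergodic invariant
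probability measure equivalent to Lebesgue measure; see \cite{LM} and
\cite[\S3]{KSS}. So Theorem \ref{all} applies.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} P.~Arnoux and T.~A.~Schmidt, Natural extensions and Gauss
measures for piecewise homographic continued fractions, {\it Bull. Soc. Math.
France} {\bf 147} (2019), 515--544.

\bibitem{BJW} W.~Bosma, H.~Jager and F.~Wiedijk, Some metrical observations on
the approximation by continued fractions, {\it Indag. Math.} {\bf 45} (1983),
281--299.

\bibitem{BKS} R.~M.~Burton, C.~Kraaikamp and T.~A.~Schmidt, Natural extensions
for the Rosen fractions, {\it Trans. Amer. Math. Soc.} {\bf 352} (2000),
1277--1298.

\bibitem{He} E.~Hecke, \"Uber die Bestimmung Dirichletscher Reihen durch ihre
Funktionalgleichung, {\it Math. Ann.} {\bf 112} (1936), 664--699.

\bibitem{Kr} C.~Kraaikamp, A new class of continued fraction expansions,
{\it Acta Arith.} {\bf 57} (1991), 1--39.

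\bibitem{KNS} C.~Kraaikamp, H.~Nakada and T.~A.~Schmidt, Metric and arithmetic
properties of mediant-Rosen maps, {\it Acta Arith.} {\bf 137} (2009),
295--324; arXiv:0812.0548.

\bibitem{KSS} C.~Kraaikamp, T.~A.~Schmidt and W.~Steiner, Natural extensions
and entropy of $\alpha$-continued fractions, {\it Nonlinearity} {\bf 25}
(2012), 2207--2243.

\bibitem{LM} L.~Luzzi and S.~Marmi, On the entropy of Japanese continued
fractions, {\it Discrete Contin. Dyn. Syst.} {\bf 20} (2008), 673--711.

\bibitem{Na1} H.~Nakada, Metrical theory for a class of continued fraction
transformations and their natural extensions, {\it Tokyo J. Math.} {\bf 4}
(1981), 399--426.

\bibitem{Na2} H.~Nakada, On the Lenstra constant associated to the Rosen
continued fractions, {\it J. Eur. Math. Soc.} {\bf 12} (2010), 55--70;
arXiv:0705.3756.

\bibitem{Na3} H.~Nakada, On the Legendre and the Lenstra constants for complex
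continued fractions introduced by J.~Hurwitz, {\it Acta Arith.} {\bf 196}
(2020), 269--289.

\bibitem{Nt} R.~Natsui, On the Legendre constant of $\alpha$-continued
fractions, {\it J. Number Theory} {\bf 131} (2011), 487--507.

\bibitem{Ro} D.~Rosen, A class of continued fractions associated with certain
properly discontinuous groups, {\it Duke Math. J.} {\bf 21} (1954), 549--563.

\bibitem{RS} D.~Rosen and T.~A.~Schmidt, Hecke groups and continued fractions,
{\it Bull. Austral. Math. Soc.} {\bf 46} (1992), 459--474.

\end{thebibliography}

\end{document}
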